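# An optimal bound on electron spectral features from nearby Dark Matter subhalos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a subhalo of annihilating Dark Matter (DM) leaves a feature in the local $e^\pm$ spectrum. Existing estimates refer to particular subhalo populations. We derive a bound that holds for every luminosity function. If Poisson distributed subhalos supply a fraction $f$ of the mean annihilation rate, the probability that one of them produces an excess of relative height $A$, at any energy, is at most $1-e^{-\gamma f/A}$, where $\gamma=\sqrt{6/\pi}\,e^{-3/2}\approx0.308$. The bound is optimal for all $f$ and $A$. It limits the probability of an order one feature to 26.5%, however strong the Sommerfeld enhancement. For the equipartition luminosity function, previously estimated to give up to 15%, a benchmark model gives at most 3.5–7.5%. We also show that for any statistically homogeneous steady source, with arbitrary clustering, the index between two energies $E_0<E$ exceeds $-2+\epsilon$ with probability at most $(E_0/E)^\epsilon$.

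## I. Introduction

High energy electrons cool within a few kpc of their sources, so their spectrum is sensitive to the local distribution of annihilating DM. Nearby subhalos have been invoked for the PAMELA and ATIC excesses and later for the DAMPE peak. Any such interpretation must say how likely the required subhalo is.

Kuhlen and Malyshev [1] showed that a smooth halo gives an index $n\approx-2$ well below the cutoff and that a nearby clump can harden it. For a Sommerfeld-enhanced model they estimated the probability of a feature at 4%, rising to 15% with unresolved subhalos. Their estimate as a function of the slope of the luminosity function is an order of magnitude argument, with its normalization left open.

Other studies also fix a population. The mean and variance of the flux were computed in [2–4], and the single-clump distribution in [2]. Brun et al. [5] found probabilities from $3\times10^{-5}$ to 14% for a subhalo fitting ATIC, depending on the enhancement. Similar counts exist for DAMPE [6, 7]. The limit on the dipole anisotropy in [8] comes from Monte Carlo realizations. For astrophysical sources, stable laws describe the flux at a single energy [9, 10], while spectral shapes and local-source probabilities are studied by simulation [11, 12]. We know of no earlier bound that is independent of the luminosity function.

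In this work we remove the dependence on

- the subhalo luminosity function, and with it the velocity dependence of the cross section,
- the injection spectrum, within a class containing lines and decay cascades, and
- the values of the propagation parameters.

We show that the probability $P(A)$ of a single-subhalo feature of height $A$, and the mean number of subhalos producing one, satisfy

$$
P(A)\le 1-e^{-\gamma f/A},\qquad \langle\mathcal N\rangle\le\frac{\gamma f}{A},\qquad \gamma=\sqrt{\frac6\pi}\,e^{-3/2}. \tag{1}
$$

Neither inequality can be improved. The maximization over energy is included in $P(A)$, so no trials factor is needed.

In Sec. II we derive an inequality for the Green's function. In Sec. III we extend it to DM injection spectra and bound the spectral index for arbitrary homogeneous source statistics. In Sec. IV we prove Eq. (1) and its optimality, treat the combined effect of all subhalos, and consider power-law luminosity functions. We conclude in Sec. V. All numbers are evaluated from closed formulas.

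## II. Propagation of electrons

We use the propagation model of [1]. The diffusion coefficient $D(E)$ and the loss rate $b(E)$ are independent of position, losses are continuous, and escape is neglected. Let $\psi$ be $b(E)$ times the electron density per unit energy. For a steady source $q$ [13],

$$
\psi(\mathbf x,E)=\int_E^\infty dE'\,\big[G_{\lambda(E,E')}*q(\cdot,E')\big](\mathbf x), \tag{2}
$$

$$
G_t=\frac{e^{-r^2/4t}}{(4\pi t)^{3/2}},\qquad \lambda(E,E')=\int_E^{E'}\frac{D}{b}\,dE''.
$$

For the parameters of [1], $b\propto E^2$, $D\propto E^{0.6}$, and $\lambda(E,\infty)=9.9\,(E/{\rm GeV})^{-0.4}\ {\rm kpc}^2$.

We label distances by the enclosed volume $V=4\pi r^3/3$. Then $G_t$ is a probability density in $V$, with tail $H_t(V)=\int_V^\infty G_t\,dV'$. With $z=r^2/4t$,

$$
VG_t=g(z)\equiv\frac{4}{3\sqrt\pi}z^{3/2}e^{-z}\le g(3/2)=\gamma .
$$

We will need the stronger statement

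$$
V\,[G_{t'}(V)-G_t(V)]\le\gamma H_t(V),\qquad 0<t'\le t. \tag{3}
$$

For $z\ge3/2$ the left side is not positive, because $g$ decreases there. For $z\le3/2$, note that

$$
\frac{1-H_t}{g(z)}=\frac32\int_0^1\sigma^{1/2}e^{z(1-\sigma)}\,d\sigma
$$

increases with $z$ and is at most $1/\gamma$ at $z=3/2$. Hence $g(z)\ge\gamma(1-H_t)$, and the left side of Eq. (3) is at most $\gamma-g(z)\le\gamma H_t$.

## III. Dark Matter in a Host Halo

### A. DM model dependence

Write the source as $q=\kappa L(\mathbf x)Q(E)$, where the luminosity density $L$ includes any Sommerfeld factor. Let $M$ be the endpoint of $Q$ and $N(E)=\int_E^MQ\,dE'$. At the Earth,

$$
\psi(0,E)=\kappa N(E)\int d^3x\,L(\mathbf x)K_E(\mathbf x),\qquad K_E=\langle G_{T_E}\rangle . \tag{4}
$$

Here $T_E=\lambda(E,E')$, and $E'$ is drawn from $Q$ restricted to $E'>E$. Each $K_E$ is a decreasing probability density in $V$. A uniform halo gives a flux proportional to $N(E)/b(E)$.

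We assume that

$$
\ln N\ \text{is a concave function of}\ \lambda_E\equiv\lambda(E,M). \tag{5}
$$

To check this, set $y=\ln(M/E)$. If $ED/b$ does not increase with $E$, then $y$ is concave in $\lambda_E$, and it suffices that $\ln N$ be concave in $y$. This is trivial for a line. Convolutions of log-concave functions are log-concave [14], so it also holds whenever $y$ has a log-concave density. That includes all $k$-step cascades of [1], whose density is proportional to $y^{k-2}e^{-y}$. It also includes cascades ending in relativistic unpolarized muons, which add a further two-body step and a convolution with $e^{-3y}(3-2e^{-y})$.

Fix a reference energy $E_0$, and write $K=K_{E_0}$ and $H(V)=\int_V^\infty K\,dV'$. The kernel has three properties:

- **(K1)** $V[K_E(V)-K(V)]\le\gamma H(V)$ for $E_0<E<M$.
- **(K2)** $K(u+m)/K(m)$ is nondecreasing in $m$ for each $u\ge0$.
- **(K3)** $mK(m)/H(m)$ is nondecreasing in $m$.

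For (K1), regard $N$ as a function of $\lambda_E$ that vanishes for negative arguments. Then

$$
{\rm Prob}(T_E\ge t)=\frac{N(\lambda_E-t)}{N(\lambda_E)} . \tag{6}
$$

By Eq. (5), this is nondecreasing in $\lambda_E$. Matching quantiles, we can therefore realize all the $T_E$ on one probability space so that $T_E$ is nonincreasing in $E$. Averaging Eq. (3) with $t'=T_E$ and $t=T_{E_0}$ gives (K1).

For (K2), each $G_t\propto\exp(-{\rm const}\cdot V^{2/3})$ is log-convex in $V$. By Hölder's inequality the mixture $K$ is log-convex too, and (K2) follows.

For (K3), $H$ is the survival function of $r^2=4T_{E_0}Z$, where $Z$ is an independent gamma variable of shape $3/2$. The logarithm of Eq. (6) is concave and nonincreasing in $t$, so it is concave in $\ln t$. The density of $\ln Z$ is also log-concave. By [14], $\ln H$ is concave in $\ln V$, which is (K3).

### B. Dependence on the DM distribution

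We first make the universality of the $1/b(E)$ spectrum quantitative. Let $q\ge0$ be any steady random source with translation invariant statistics and a finite mean injection rate above $E_0$. The clumps may be extended or clustered, and each may have its own spectrum. We claim that

$$
\left\langle\frac{\psi(0,E)}{\psi(0,E_0)}\right\rangle\le1,\qquad E>E_0, \tag{7}
$$

with $0/0$ read as zero. The argument is a version for random fields of a matrix inequality of Friedland and Karlin [15].

Put $u=\psi(\cdot,E)$, $t=\lambda(E_0,E)$ and $U=G_t*u$. Equation (2) gives $U\le\psi(\cdot,E_0)$, so it suffices to bound $\langle u/U\rangle$. Let $w=\min(u/U,k)$ for a finite $k$. We have

$$
w(0)w(\mathbf x)\le\frac12\,w(0)w(\mathbf x)\left[\frac{U(\mathbf x)}{U(0)}+\frac{U(0)}{U(\mathbf x)}\right].
$$

Integrate against $G_t(\mathbf x)$ and average. The two terms on the right become equal, by translation invariance and the symmetry of $G_t$. Since $wU\le u$,

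$$
\langle w\,(G_t*w)\rangle\le\left\langle w\,\frac{G_t*(wU)}{U}\right\rangle\le\langle w\rangle .
$$

The left side equals $\langle(G_{t/2}*w)^2\rangle\ge\langle w\rangle^2$. Thus $\langle w\rangle\le1$, and the limit $k\to\infty$ proves Eq. (7).

Let $\bar n$ be the logarithmic slope of the flux between $E_0$ and $E$. For $b\propto E^2$, the inequalities of Jensen and Markov give

$$
\langle\bar n\rangle\le-2,\qquad {\rm Prob}(\bar n\ge-2+\epsilon)\le(E_0/E)^\epsilon . \tag{8}
$$

A nearby clump can harden the spectrum, but inhomogeneity cannot raise the mean index.

Equation (8) is optimal in this generality. Take a line injected in parallel slabs of period $d$, filling fraction $\eta$ and random phase. For $\lambda_E\ll d^2\ll\lambda_{E_0}$, the ratio in Eq. (7) approaches $1/\eta$ with probability $\eta$.

## IV. Clumps of Dark Matter

### A. The subhalo population

As in [1], subhalos are point sources of constant number density, and the host halo has a uniform local luminosity density $h>0$. We take the subhalos to be independent, so the pairs $(V_i,L_i)$ form a Poisson process of intensity $dV\,\nu(dL)$. The luminosity function $\nu$ is arbitrary, with

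$$
\bar L=\int L\,\nu(dL)<\infty,\qquad f=\frac{\bar L}{h+\bar L}.
$$

An observer normalizes the smooth spectrum $N(E)/b(E)$ to the DM flux at $E_0$. By Eq. (4), this measures

$$
X=h+\sum_iL_iK(V_i).
$$

The ratio $R(E)$ of the true spectrum to this smooth prediction obeys

$$
R(E)-1=\sum_ia_i(E),\qquad a_i(E)=\frac{L_i\,[K_E(V_i)-K(V_i)]}{X}. \tag{9}
$$

We say that subhalo $i$ produces a *feature of height $A$* if $\sup_Ea_i(E)\ge A$. The supremum runs over $E_0<E<M$, or over any smaller window. The case $A=1$ makes precise the order one feature of [1], in which one clump rivals the host and all smaller clumps together. Let $\mathcal N$ count such subhalos, and let $P(A)={\rm Prob}(\mathcal N\ge1)$.

We will repeatedly use the Mecke formula [16]. For a Poisson process $\Pi$ of intensity $\sigma$ and any $\Xi\ge0$,

$$
\Big\langle\sum_{p\in\Pi}\Xi(p;\Pi)\Big\rangle=\int\sigma(dp)\,\big\langle\Xi(p;\Pi\cup\{p\})\big\rangle . \tag{10}
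$$

### B. The flux from a local clump

Set $\beta=\gamma/A$. By (K1), a subhalo that produces a feature must satisfy

$$
\tau_i\ge X,\qquad \tau_i=\tau(V_i,L_i),\qquad \tau(V,L)\equiv\beta L\,\frac{H(V)}{V}. \tag{11}
$$

The difficulty is that the subhalos which produce features also determine the normalization $X$.

**Mean number.** Add a subhalo of luminosity $L$ at $V=m$ to a configuration with normalization $X$. If it produces a feature, then Eq. (11) and the monotonicity of $K$ give

$$
m\le\beta\int_m^\infty\frac{LK(V)\,dV}{X+LK(m)}\le\beta\int_0^\infty\frac{LK(V)\,dV}{X+LK(V)} .
$$

The right side therefore bounds the volume in which this subhalo can produce a feature. Applying Eq. (10) twice, and then Jensen's inequality,

$$
\langle\mathcal N\rangle\le\beta\int\nu(dL)\,dV\left\langle\frac{LK}{X+LK}\right\rangle=\beta\left\langle1-\frac hX\right\rangle\le\beta f . \tag{12}
$$

This is the second inequality in Eq. (1).

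Equation (12) does not need assumption (5) if features are measured against the pure $1/b(E)$ spectrum, that is, with $K_E$ replaced by $K_EN(E)/N(E_0)$. In that case (K1) follows for every $Q$ by applying Eq. (3) to each injection energy separately.

**Probability.** The first inequality in Eq. (1) does not follow from Eq. (12), since $\mathcal N$ is not a Poisson variable. We prove it in three steps.

*Step 1: the strongest subhalo.* Define the continuous increasing function $m(\ell)$ by

$$
m=\beta\ell\,H(m).
$$

Then $\tau(V,L)\ge y$ exactly when $V\le m(L/y)$. The mean number of such subhalos is $\mu(y)=\int\nu(dL)\,m(L/y)\le\beta\bar L/y$.

If there is a feature, the subhalo with the largest $\tau$ satisfies Eq. (11). Ties have probability zero. Let

$$
X_y=h+\sum_{\tau_j<y}L_jK(V_j).
$$

This sum is independent of the subhalos with $\tau_j\ge y$. Equation (10) therefore gives

$$
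P(A)\le\int\nu(dL)\,dV\,e^{-\mu(\tau)}\chi(V,L),\qquad
\chi={\rm Prob}\big(X_\tau+LK(V)\le\tau\big),
$$

where $\tau=\tau(V,L)$. Put $I=\int\nu(dL)\,dV\,\chi$. The region where $\mu(\tau)\le x$ has intensity at most $x$, and $\chi\le1$. Writing $e^{-\mu}=\int_\mu^\infty e^{-x}dx$, we find

$$
P(A)\le\int_0^\infty e^{-x}\min(x,I)\,dx=1-e^{-I}. \tag{13}
$$

It remains to show that $I\le\beta f$.

*Step 2: a common configuration for all thresholds.* For fixed $y$, the subhalos in $X_y$ are those with $V_j>m(L_j/y)$. The shifted coordinates $u_j=V_j-m(L_j/y)$ again form a Poisson process of intensity $du\,\nu(dL)$. Take one such process, $\{(u_j,L_j)\}$. For every $y$, the variable $X_y/y$ has the same distribution as

$$
\Phi(y)=\frac hy+\sum_j\phi(L_j/y,u_j),\qquad \phi(\ell,u)=\ell\,K\big(u+m(\ell)\big).
$$

The function $\phi$ decreases with $u$. It is nondecreasing in $\ell$, by (K2), (K3) and the factorization

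$$
\phi(\ell,u)=\frac1\beta\cdot\frac{mK(m)}{H(m)}\cdot\frac{K(u+m)}{K(m)},\qquad m=m(\ell).
$$

It also satisfies

$$
\int_0^\infty\phi(\ell,u)\,du=\ell H(m)=\frac{m(\ell)}{\beta}. \tag{14}
$$

Since $\phi\le\ell K(u)$, the function $\Phi$ is almost surely finite and continuous. It decreases strictly from $\infty$ to $0$. Let $Y$ be the unique solution of $\Phi(Y)=1$. The same inequality gives $Y\le h+\sum_jL_jK(u_j)$, so

$$
\langle Y\rangle\le h+\bar L .
$$

Let $Y_{u,L}$ be the solution after a point $(u,L)$ is added. It exists also for $u=0$, because $mK(m)\to0$ as $m\to0$. Since $\phi$ decreases with $u$,

$$
Y_{u,L}\le Y_{0,L}. \tag{15}
$$

At $\tau=\tau(V,L)$ we have $V=m(L/\tau)$, and so $LK(V)/\tau=\phi(L/\tau,0)$. Therefore

$$
\chi(V,L)={\rm Prob}(Y_{0,L}\le\tau)={\rm Prob}\big(V\le m(L/Y_{0,L})\big).
$$

Integrating over $V$ and $L$,

$$
I=\int\nu(dL)\,\langle m(L/Y_{0,L})\rangle . \tag{16}
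$$

*Step 3: the flux budget.* Average the identity $1-h/Y=\sum_j\phi(L_j/Y,u_j)$ using Eq. (10). Then use Eq. (15), the monotonicity of $\phi$ in $\ell$, and Eqs. (14) and (16):

$$
\begin{aligned}
\Big\langle1-\frac hY\Big\rangle&=\int\nu(dL)\,du\,\big\langle\phi(L/Y_{u,L},u)\big\rangle\\
&\ge\int\nu(dL)\,du\,\big\langle\phi(L/Y_{0,L},u)\big\rangle=\frac I\beta .
\end{aligned}
$$

By Jensen's inequality the left side is at most $1-h/\langle Y\rangle\le f$. Thus $I\le\beta f$, and Eq. (13) completes the proof of Eq. (1).

### C. Optimality

Take line injection and identical subhalos of luminosity $L$, and let $L\to0$ at fixed $\bar L$ and $h$. The variance of $X$ is $L\bar L\int K^2dV\to0$, so $X\to h+\bar L$ in probability.

The variables $\xi_i=\bar LV_i/L$ form a Poisson process of unit rate. For a subhalo with bounded $\xi_i$, choose $E$ so that $6\lambda_E=r_i^2$. Then $K_E(V_i)=\gamma/V_i$, while $LK(V_i)\to0$. Hence

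$$
\sup_Ea_i\to\frac{\gamma f}{\xi_i}.
$$

In the limit, every subhalo with $\xi_i<\gamma f/A$ produces a feature. Their number is Poisson with mean $\gamma f/A$, so both bounds in Eq. (1) are approached.

A line is not essential. Let $b\propto E^2$ and $D\propto E^\delta$ with $\delta<1$, and fix any injection shape in $E/M$ with finite yield. Send $M\to\infty$ and $L\to0$ so that $\lambda(M,\infty)/L^{2/3}\to0$. For $E/M\to0$ we have $T_E/\lambda(E,\infty)\to1$ in probability. Thus $K$ converges in $L^1$ to a Gaussian, and again $X\to h+\bar L$. Choosing $6\lambda(E,\infty)=r_i^2$ gives $V_iK_E(V_i)\to\gamma$ and $V_iK(V_i)\to0$, so the same limit results.

Table I lists some values of the bound.

| | $A=1$ | $A=3$ | $A=10$ |
|---|---|---|---|
| $f=0.1$ | 3.0% | 1.0% | 0.31% |
| $f=0.5$ | 14.3% | 5.0% | 1.5% |
| $f\to1$ | 26.5% | 9.8% | 3.0% |

*Table I. The optimal upper bound on the probability of a single-subhalo feature of height $A$.*

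In [1], the resolved subhalos are on average as luminous as the host for a $1/v$ enhancement, and about 100 times more luminous for $1/v^2$. These cases correspond to the second and third rows. The hundredfold boost less than doubles the ceiling, because it also raises the flux against which a feature is seen.

### D. The flux from all clumps

Several subhalos can contribute to the residual (9). Let $P_{\rm tot}(A)$ be the probability that $\sup_E[R(E)-1]\ge A$. When features are rare, the same constant $\gamma$ controls $P_{\rm tot}$. Put $\rho=\bar L/(hA)$. We show that, as $\rho\to0$,

$$
\sup P_{\rm tot}(A)=\frac{\gamma f}{A}+O(\rho^{8/7}). \tag{17}
$$

The supremum is over all luminosity functions with the given $f$ and all spectra obeying Eq. (5). The error constant is absolute.

Choose $\epsilon>0$ and $2\rho<\eta<1$. Call a subhalo bright if $L_i\ge\epsilon hAV_i$, and faint otherwise. The number of bright subhalos is Poisson with mean $\rho/\epsilon$, so two or more occur with probability at most $\rho^2/2\epsilon^2$.

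Let $W(V)$ be the total luminosity of faint subhalos within $V$. Each $K_E$ is a mixture of uniform densities on balls. Hence, in any unit of volume,

$$
\sum_{\rm faint}L_iK_E(V_i)\le\sup_V\frac{W(V)}V\le2\sup_{k\in\mathbb Z}\frac{W(2^k)}{2^k}.
$$

The variable $W(V)/V$ has mean at most $\bar L$ and variance at most $V^{-1}\int_{L<\epsilon hAV}L^2\nu(dL)$. Summed over $V=2^k$, these variances total at most $2\epsilon hA\bar L$. Now use $X\ge h$ and Chebyshev's inequality. The faint subhalos contribute less than $\eta A$ to Eq. (9) at all energies, except with probability at most $8\epsilon\rho/(\eta-2\rho)^2$.

Outside these two exceptional events, a total excess $A$ requires a single feature of height $(1-\eta)A$. By Eq. (12),

$$
P_{\rm tot}\le\frac{\gamma f}{(1-\eta)A}+\frac{8\epsilon\rho}{(\eta-2\rho)^2}+\frac{\rho^2}{2\epsilon^2}.
$$

Since $f/A\le\rho$, the choice $\eta=\rho^{1/7}$, $\epsilon=\eta^3$ gives the upper bound in Eq. (17).

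For the lower bound, use the example of Sec. IV C. The other subhalos reduce $R$ by at most $1-h/X\to f$. Thus $\sup P_{\rm tot}\ge1-e^{-\gamma f/(A+f)}=\gamma f/A+O(\rho^2)$.

### E. Power-law luminosity functions

More can be said for a specified population. Restrict the window to $E_0<E\le E_1<M$ and define

$$
\omega(V)=\Big[A^{-1}\sup_E\,(K_E-K)-K\Big]_+ .
$$

An added subhalo produces a feature exactly when $L\,\omega(V)\ge X$. Equation (10) gives

$$
\langle\mathcal N\rangle=\int dV\,\big\langle\nu\big(L\ge X/\omega(V)\big)\big\rangle . \tag{18}
$$

This identity does not require $\bar L<\infty$ or $h>0$.

**Equipartition.** Suppose that $d\nu/dL=CL^{-2}$ for $L_{\min}<L<L_b$, and $d\nu/dL\le CL^{-2}$ elsewhere. This allows for the steepening above the saturation luminosity found in [1]. Equation (18) gives

$$
\langle\mathcal N\rangle\le C\,\langle1/X\rangle\int\omega\,dV .
$$

To bound the integral, note that the maximum of $G_t$ over $t_1\le t\le t_0$ equals $G_{t_1}$ for $r^2<6t_1$, equals $G_{t_0}$ for $r^2>6t_0$, and equals $\gamma/V$ in between. Its integral is therefore $1+\frac32\gamma\ln(t_0/t_1)$. Using the ordered $T_E$ of Sec. III A,

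$$
\int\omega\,dV\le\frac{3\gamma}{2A}\Big\langle\ln\frac{T_{E_0}}{T_{E_1}}\Big\rangle .
$$

To bound $\langle1/X\rangle$, write $\langle e^{-zX}\rangle=e^{-hz-\Psi(z)}$, where

$$
\Psi(z)=\int\nu(dL)\,dV\,\big(1-e^{-zLK}\big).
$$

Let $V_{\rm eff}^{-1}=\int K^2dV$. The inequality $1-e^{-x}\ge x/(1+x)$ and Jensen's inequality show that the $V$ integral is at least $zL/(1+zL/V_{\rm eff})$. Integrating over $L$ at $z=1/C$,

$$
\Psi(1/C)\ge\Lambda\equiv\ln\frac{1+CV_{\rm eff}/L_{\min}}{1+CV_{\rm eff}/L_b}.
$$

Since $\Psi$ is concave and increasing with $\Psi(0)=0$, we have $\Psi(z)\ge\Lambda\min(Cz,1)$. Inserting this in $\langle1/X\rangle=\int_0^\infty\langle e^{-zX}\rangle\,dz$, we obtain

$$
P(A)\le\frac{3\gamma}{2A}\Big\langle\ln\frac{T_{E_0}}{T_{E_1}}\Big\rangle\left[\frac1{\Lambda+h/C}+\frac Ch\,e^{-\Lambda}\right]. \tag{19}
$$

As a benchmark, take a 1 TeV line, $E_0=30$ GeV, $E_1=600$ GeV and $A=1$. Then $T_{E_0}=1.9\ {\rm kpc}^2$ and $T_{E_0}/T_{E_1}=13.5$, so the prefactor is 1.20. Also $V_{\rm eff}=(8\pi T_{E_0})^{3/2}\approx80\,V_1$, where $V_1$ is the volume within 1 kpc.

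Following [1], let the power law extend $p=7$–15 decades below $L_1=CV_1$, and let $L_b\ge L_1$. Then $\Lambda>p\ln10-0.02$, and

$$
P(1)\le7.5\%\quad(p=7),\qquad P(1)\le3.5\%\quad(p=15).
$$

We have dropped the last term of Eq. (19), which is of order $10^{-7}C/h$ or smaller. These upper limits are about half of the estimate $1/p$ of [1], and they exclude a probability of 15% for this benchmark.

**Slopes $1<s<2$.** Let $d\nu/dL=CL^{-s}$ for all $L>0$, with $\alpha=s-1$, and neglect the host. Then

$$
\langle e^{-zX}\rangle=e^{-Bz^\alpha},\qquad B=\frac C\alpha\,\Gamma(1-\alpha)\int K^\alpha dV,
$$

and hence $\langle X^{-\alpha}\rangle=1/[B\,\Gamma(1+\alpha)]$. Equation (18) becomes

$$
\langle\mathcal N\rangle=\frac{\sin\pi\alpha}{\pi\alpha}\,\frac{\int\omega^\alpha\,dV}{\int K^\alpha\,dV}. \tag{20}
$$

The normalization $C$ cancels, and adding a host can only lower the result. The prefactor is familiar from Poisson–Dirichlet statistics of signal-to-interference ratios [17].

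The full distribution of the spectral ratio also has a closed form. The event $R(E)\ge x$ compares the sums of $L_i|K_E-xK|$ over the two disjoint regions where $K_E-xK$ is positive and negative. These sums are independent positive $\alpha$-stable variables. For two such variables of equal scale, the $\alpha$th power of their ratio has density [18]

$$
\frac{\sin\pi\alpha}{\pi\alpha}\,\frac1{y^2+2y\cos\pi\alpha+1},\qquad y>0.
$$

Integrating, we find

$$
{\rm Prob}\big(R(E)\ge x\big)=\frac{\arg\big(I_-+e^{i\pi\alpha}I_+\big)}{\pi\alpha},\qquad I_\pm=\int[K_E-xK]_\pm^\alpha\,dV, \tag{21}
$$

where $[\,\cdot\,]_\pm$ are the positive and negative parts.

## V. Conclusions

We have bounded the effect of subhalos on the local $e^\pm$ spectrum without choosing a luminosity function. The results depend on what is assumed about the sources:

- For any steady source with homogeneous statistics, the mean index is at most $-2$, and hardening is limited by Eq. (8).
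- For independent subhalos, a single-subhalo feature of height $A$ has probability at most $1-e^{-0.308f/A}$. This is optimal. The same constant governs the combined excess from all subhalos when features are rare.
- For power-law luminosity functions, Eqs. (19)–(21) replace the scaling estimate of [1] by a normalized bound and exact formulas.

These statements hold within the propagation model of Sec. II, with a locally uniform host and subhalo density. Escape, large scale gradients and fluctuations in the energy losses are not included. We have not found the optimal bound on the combined excess outside the regime of rare features. Heights refer to the DM spectrum alone, so an astrophysical background makes a feature less prominent.

Our main result is that the probability of an order one feature from a single subhalo cannot exceed 26.5%. A Sommerfeld boost enters this bound only through the fraction $f$, which can never exceed one.

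## References

[1] M. Kuhlen and D. Malyshev, Phys. Rev. D **79**, 123517 (2009), arXiv:0904.3378.

[2] J. Lavalle, J. Pochon, P. Salati and R. Taillet, Astron. Astrophys. **462**, 827 (2007), astro-ph/0603796.

[3] J. Lavalle, Q. Yuan, D. Maurin and X.-J. Bi, Astron. Astrophys. **479**, 427 (2008), arXiv:0709.3634.

[4] Q. Yuan et al., arXiv:0905.2736.

[5] P. Brun, T. Delahaye, J. Diemand, S. Profumo and P. Salati, arXiv:0904.0812.

[6] Q. Yuan et al., arXiv:1711.10989.

[7] H.-B. Jin et al., arXiv:1712.00362.

[8] E. Borriello, L. Maccione and A. Cuoco, arXiv:1012.0041.

[9] P. Mertsch, arXiv:1012.0805.

[10] Y. Genolini, P. Salati, P. D. Serpico and R. Taillet, arXiv:1610.02010.

[11] P. Mertsch, arXiv:1809.05104.

[12] Z.-H. Liu, Y. Bao and R.-Y. Liu, arXiv:2606.19701.

[13] S. I. Syrovatskii, Sov. Astron. **3**, 22 (1959).

[14] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

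[15] S. Friedland and S. Karlin, Duke Math. J. **42**, 459 (1975).

[16] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorem 4.1.

[17] H. P. Keeler and B. Błaszczyszyn, arXiv:1406.1957.

[18] J. Lamperti, Trans. Amer. Math. Soc. **88**, 380 (1958); L. F. James, Ann. Appl. Probab. **20**, 1303 (2010).
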